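\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\W}{\mathcal{W}_k}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{A short proof of the hardness of monadic second-order\\ formulae over succinct graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamard, Goubault-Larrecq, Guillon, Ohlmann, Perrot and Theyssier proved that a monadic second-order (MSO) sentence with infinitely many models and infinitely many countermodels of bounded cliquewidth is \NP-hard or \coNP-hard to test on graphs encoded by Boolean circuits. We give a short, self-contained proof. The reduction overwrites intervals of vertices in a large graph that it treats as a black box, so the circuit never has to be fitted to a clique decomposition.

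The same reduction applies, with no assumption on cliquewidth, to every MSO sentence that has explicit sequences of models and of countermodels.
\end{abstract}

\section{Introduction}

A graph property definable in monadic second-order logic (MSO) can be tested in linear time, given a clique decomposition of bounded width~\cite{CMR00}. Suppose that the graph is instead given by a Boolean circuit computing its adjacency relation. The input may then be exponentially smaller than the graph, and bounded cliquewidth leads to a lower bound. Call a sentence \emph{cw-nontrivial} if, for some $k$, both it and its negation hold in infinitely many graphs of cliquewidth at most $k$.

\begin{theoremintro}[Gamard et al.~\cite{source}]\label{thm:intro}
Every cw-nontrivial MSO sentence is \NP-hard or \coNP-hard to test on graphs given by circuits.
\end{theoremintro}

The circuit encoding goes back to Galperin and Wigderson~\cite{GW83}, who proved many properties hard by letting the satisfying assignments of a formula trigger local changes in a large graph. The encoding also arises for automata networks, which are succinct descriptions of their own transition graphs. In that setting, a dichotomy for first-order properties of deterministic networks was proved in~\cite{GGPT21}. The method behind Theorem~\ref{thm:intro} was later adapted by Goubault-Larrecq and Perrot to networks over a fixed alphabet~\cite{GP24} and to logspace reductions~\cite{GP25}. The most recent proof that we know of is due to Geniet, Goubault-Larrecq and Perrot~\cite{GGP26}, and covers several binary relations under an MSO promise. All these proofs assemble the output of the reduction by gluing pieces of decompositions.

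\paragraph{Contributions.}
We give a simpler proof of Theorem~\ref{thm:intro}, including its restriction to inputs of bounded cliquewidth. It rests on two observations. First, the reduction needs no decomposition: any large countermodel with an efficient adjacency test will do. Second, the composition lemma that allows one to pump a countermodel also provides this test, when it is used at quantifier rank zero. The only theorem that we use without proof is the simulation of polynomial-time algorithms by circuits.

As a by-product, we obtain a hardness criterion that does not mention cliquewidth (Proposition~\ref{prop:reduction}).

\paragraph{Contents.}
Section~\ref{sec:def} sets up graphs, formulae and types. Section~\ref{sec:statement} states the theorem precisely and compares the proof with the earlier ones. The proof occupies Sections~\ref{sec:saturating}--\ref{sec:reduction}, and Section~\ref{sec:discussion} records some consequences.

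\section{Definitions}\label{sec:def}

\paragraph{Succinct graphs.}
Graphs are finite, nonempty and directed, may have loops, and are counted up to isomorphism. We write $|G|$ for the number of vertices of $G$, $\oplus$ for disjoint union, and $\ell G$ for the disjoint union of $\ell$ copies of $G$. A \emph{succinct representation} is a pair $(N,C)$, where $C$ is a Boolean circuit with $2w$ inputs and $N\le 2^w$ is written in binary. It represents the graph on $\{0,\dots,N-1\}$ whose arcs are the pairs $(x,y)$ with $C(x,y)=1$.

We obtain circuits from the following standard fact~\cite[Section~6.1]{AB09}. For every language in $\mathsf P$, a circuit deciding it on inputs of length $n$ can be built from $1^n$ in polynomial time, and even in logarithmic space.

\paragraph{Explicit sequences.}
Let $(H_t)_{t\ge1}$ be a sequence of graphs, where $H_t$ has vertex set $\{0,\dots,|H_t|-1\}$ and $|H_t|>t$. Borrowing a term used for expanders, we call the sequence \emph{explicit} if, given $t,x,y$ \emph{in binary}, one can compute $|H_t|$ and decide whether $(x,y)$ is an arc of $H_t$ in polynomial time.

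\paragraph{Cliquewidth.}
Fix $k\ge1$. In a \emph{colored graph}, every vertex has a color in $[k]=\{1,\dots,k\}$. A \emph{product} $*$ is specified by two sets $R,L\subseteq[k]^2$ and a map $f\colon[k]\to[k]$. To form $G*H$, start from $G\oplus H$, add every arc from $G$ to $H$ whose pair of colors is in $R$ and every arc from $H$ to $G$ whose pair of colors is in $L$, and then apply $f$ to all colors. Let $\W$ be the closure of the one-vertex colored graphs, with or without a loop, under products. A graph has \emph{cliquewidth at most $k$} if some coloring of it belongs to $\W$.

The class $\W$ is closed under recoloring by a map $[k]\to[k]$, since that map can be merged into the last product, if there is one. Our definition is therefore equivalent to the one in~\cite{source}, where joining and recoloring are separate operations. The class is closed under $\oplus$, which is a product. By induction it is also closed under induced subgraphs: an induced subgraph of $G*H$ is either a product of induced subgraphs of $G$ and $H$, or a recolored induced subgraph of one of them.

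\paragraph{MSO logic.}
MSO formulae speak of equality, membership and adjacency, and quantify over vertices and sets of vertices. We use the usual equivalent syntax with set variables only. Its atoms are $X\subseteq Y$ and $E(X,Y)$, the latter meaning that some arc goes from $X$ to $Y$. To translate a formula into this syntax, replace each vertex by a singleton, that is, a set with exactly two subsets. We put formulae in prenex form, and call the number of quantifiers the \emph{rank}. The \emph{models} of a sentence are the graphs that satisfy it, and the other graphs are its \emph{countermodels}.

\paragraph{Types.}
A \emph{graph with $m$ marks} is a colored graph $G$ together with sets of vertices $X_1,\dots,X_m$. We write $(G,X)$ for $G$ with one more mark $X$. In a product of two graphs with $m$ marks, the $i$-th mark is the union of the $i$-th marks of the factors.

The \emph{type of rank $0$} of $G$, written $\tau_0(G)$, records which atoms $X_i\subseteq X_j$ and $E(X_i,X_j)$ hold, and which colors occur in each $X_i$. Types of higher rank are defined by
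\[
  \tau_{q+1}(G)=\{\tau_q(G,X)\mid X\subseteq V(G)\}.
\]
Two facts follow by induction on $q$. There are finitely many types for given $q$ and $m$, because a finite set has finitely many subsets. And $\tau_q(G)$ determines the truth of every formula of rank $q$ in the free variables $X_1,\dots,X_m$, because $\exists X\,\psi$ (resp.\ $\forall X\,\psi$) holds in $G$ exactly when some (resp.\ every) member of $\tau_{q+1}(G)$ makes the rank-$q$ formula $\psi$ true.

\paragraph{Compositionality.}
This presentation of types and the next lemma are classical~\cite{FV59,She75,CMR00}.

\begin{lem}\label{lem:comp}
For every product $*$ and all graphs $G,H$ with $m$ marks, $\tau_q(G*H)$ is determined by $\tau_q(G)$ and $\tau_q(H)$. If we denote it by $\tau_q(G)*\tau_q(H)$, then
\begin{equation}\label{eq:comp}
  \tau_{q+1}(G*H)=\{\sigma*\sigma'\mid \sigma\in\tau_{q+1}(G),\ \sigma'\in\tau_{q+1}(H)\}.
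\end{equation}
\end{lem}

\begin{proof}
We use induction on $q$, for all $m$ at once. An inclusion holds in $G*H$ if and only if it holds in both factors. The atom $E(X_i,X_j)$ holds if and only if it holds in one factor or a new arc goes from $X_i$ to $X_j$. The colors occurring in the marks of the factors tell us whether there is such an arc, and they also give the colors occurring in the marks of $G*H$. This settles $q=0$.

A set of vertices of $G*H$ is the union of an arbitrary set in $G$ and an arbitrary set in $H$. So the first assertion at rank $q$ gives~\eqref{eq:comp}, which gives the first assertion at rank $q+1$.
\end{proof}

The operation $\oplus$ is associative and commutative on types, as it is on graphs.

\section{Statement of the theorem and outline of the proof}\label{sec:statement}

\paragraph{The problem.}
For a fixed MSO sentence $\phi$, the problem \textsc{Succinct-}$\phi$ asks whether the graph represented by a given pair $(N,C)$ satisfies $\phi$. Hardness refers to polynomial-time many-one reductions.

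\begin{thm}[{\cite[Theorem~3.1]{source}}]\label{thm:main}
Suppose that the graphs of cliquewidth at most $k$ include infinitely many models and infinitely many countermodels of $\phi$. Then \textsc{Succinct-}$\phi$ is \NP-hard or \coNP-hard, even when restricted to inputs representing graphs of cliquewidth at most $k$.
\end{thm}

In~\cite{source} the restriction is stated for a large enough width. We keep the $k$ of the hypothesis by choosing the saturating graph within the class, as in~\cite{GGP26}.

\paragraph{Proof outline.}
Section~\ref{sec:saturating} provides a graph $\Omega$ whose presence as a summand of a disjoint union fixes the truth value of $\phi$, say to true. Section~\ref{sec:pump} provides an explicit sequence of countermodels. In Section~\ref{sec:reduction}, given a SAT instance, we take an exponentially large countermodel and allot a block of $|\Omega|$ consecutive vertices to each assignment. The block of each satisfying assignment is cut off from the rest of the graph and overwritten with $\Omega$. The result is a model exactly when some block has been overwritten.

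\paragraph{Comparison with~\cite{source} and~\cite{GGP26}.}
The idea of playing a saturating graph against a pumped graph is taken from~\cite{source}. What changes is the way in which the two are combined. There, each assignment owns one copy of the pumped piece of a clique decomposition, and the circuit is laid out along that decomposition. This takes four preparations:
\begin{enumerate}
\item the piece is raised to a power whose recoloring is idempotent;
\item the arcs are sorted into ten tables, using least common ancestors (Proposition~6.2 there);
\item the piece and the saturating graph are enlarged to a common size;
\item the vertices are relabeled by an auxiliary circuit (Proposition~6.3 there, whose proof is omitted).
\end{enumerate}
The proof in~\cite{GGP26} also glues decompositions with idempotent recolorings, and it quotes Lemma~4.2 of~\cite{source}.

None of the four preparations is needed here. The first two disappear because adjacency is part of a type of rank $0$, which Lemma~\ref{lem:comp} already computes. The last two disappear because our blocks are unrelated to the pumped pieces and may cut across them. In addition, both papers quote the finiteness and compositionality of types, which we have proved above. The identity~\eqref{eq:comp} from that proof reduces Lemma~4.2 of~\cite{source}, with its two kinds of quantifiers and its auxiliary colorings, to the pigeonhole principle.

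\section{A saturating graph}\label{sec:saturating}

\begin{prop}\label{prop:saturating}
Let $\phi$ be an MSO sentence and $\K$ a nonempty class of graphs closed under $\oplus$. There is a graph $\Omega\in\K$ such that $\Omega\oplus G$ and $\Omega$ agree on $\phi$ for every $G\in\K$.
\end{prop}

The reason is that MSO cannot count disjoint copies. This is known from the work of Compton~\cite{Com89}; see also~\cite[Section~2]{HMNT18}.

\begin{lem}\label{lem:count}
For all $q$ and $m$ there is $p\ge1$ such that $\tau_q(pG)=\tau_q((p+1)G)$ for every graph $G$ with $m$ marks.
\end{lem}

\begin{proof}
For $q=0$ take $p=1$. Suppose that $p$ works for rank $q$ and $m+1$ marks, and let $T$ be the number of types with these parameters. By~\eqref{eq:comp}, $\tau_{q+1}(\ell G)$ is the set of all sums $\sigma_1\oplus\dots\oplus\sigma_\ell$ with terms in $\tau_{q+1}(G)$. In a sum of $pT$ terms, some term occurs at least $p$ times, so adding one more occurrence preserves the value. In a sum of $pT+1$ terms, some term occurs at least $p+1$ times, so deleting one occurrence preserves the value. Hence $pT$ works for rank $q+1$ and $m$ marks.
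\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:saturating}]
Let $q$ be the rank of $\phi$, take $p$ from Lemma~\ref{lem:count} with $m=0$, and give every vertex color $1$. Choose $G_1,\dots,G_s\in\K$ representing all the types of rank $q$ that occur in $\K$, and set $\Omega=pG_1\oplus\dots\oplus pG_s$. Any $G\in\K$ has the type of some $G_i$, and then $\tau_q(\Omega\oplus G)=\tau_q(\Omega\oplus G_i)=\tau_q(\Omega)$ by Lemmas~\ref{lem:comp} and~\ref{lem:count}.
\end{proof}

\section{Pumping a model into an explicit sequence}\label{sec:pump}

\begin{prop}\label{prop:pump}
If an MSO sentence $\phi$ has infinitely many models of cliquewidth at most $k$, then it has an explicit sequence of such models.
\end{prop}

We apply Lemma~\ref{lem:comp} twice. At the rank $q$ of $\phi$, it gives the usual pumping argument (compare~\cite{FM04,source,GGP26}). At rank $0$, it gives the adjacency test.

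\begin{proof}
A \emph{step} is a map $G\mapsto G*F$, for a fixed product $*$ and a fixed $F\in\W$. The factors of a product can be exchanged by exchanging $R$ and $L$, so we may always put the larger factor first. Thus every member of $\W$ is reached from a single vertex by a sequence of steps, each of which increases the size and at most doubles it.

Let $T$ be the number of types of rank $q$ with no marks, and take a model $G\in\W$ with $|G|\ge2^T$. A sequence $G_0,G_1,\dots,G_\ell=G$ as above has $\ell\ge T$, so $\tau_q(G_i)=\tau_q(G_j)$ for some $i<j\le T$. Let $\beta$ be the composition of the steps from $G_i$ to $G_j$, let $\gamma$ be the composition of those from $G_j$ to $G$, and put
\[
  H_t=\gamma(\beta^t(G_i))\in\W\qquad(t\ge1).
\]
By Lemma~\ref{lem:comp}, all the graphs $\beta^t(G_i)$ have the type of $G_i$. Hence every $H_t$ has the type of $H_1=G$, and is a model. Moreover $|H_t|=|G|+(t-1)b>t$, where $b=|G_j|-|G_i|$ satisfies $1\le b<2^T$.

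It remains to test adjacency. The vertices of $H_t$ come in $t+2$ pieces: those of $G_i$, those added by each copy of $\beta$, and those added by $\gamma$. Number them piece after piece, in the same order within every copy of $\beta$. Given $t,x,y$, division by $b$ locates $x$ and $y$ in their pieces. We mark the sets $\{x\}$ and $\{y\}$ and compute $\tau_0(H_t,\{x\},\{y\})$, which says whether $(x,y)$ is an arc.

Start from the type of the marked graph $G_i$. By Lemma~\ref{lem:comp}, each further piece updates the current type by a map from the finite set of rank-$0$ types with two marks to itself. This map depends only on whether the piece comes from $\beta$ or $\gamma$ and on the positions of the marks in it, so it belongs to a fixed finite list. The copies of $\beta$ that contain neither $x$ nor $y$ all act by the same map $g$, and they form at most three runs of consecutive copies. A run of length $e\le t$ acts by $g^e$, which repeated squaring computes with $O(\log t)$ compositions. The test therefore takes polynomial time.
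\end{proof}

\section{A reduction from SAT by overwriting}\label{sec:reduction}

\begin{prop}\label{prop:reduction}
Let $\K$ be a class of graphs closed under disjoint unions and induced subgraphs. Suppose that $\K$ contains an explicit sequence of models and an explicit sequence of countermodels of an MSO sentence $\phi$. Then \textsc{Succinct-}$\phi$ is \NP-hard or \coNP-hard, even when restricted to inputs representing graphs in $\K$.
\end{prop}

\begin{proof}
Take $\Omega$ from Proposition~\ref{prop:saturating}, with vertex set $\{0,\dots,r-1\}$. Negating $\phi$ exchanges \NP-hardness and \coNP-hardness, so we may assume that $\Omega\models\phi$. Let $(H_t)$ be the explicit sequence of countermodels.

Let $S$ be a SAT instance of length $n$. View it as a formula in $n$ variables, some of them unused, and identify assignments with the integers $0\le i<2^n$. Put $t=r2^n$. The \emph{block} of $i$ is the set $\{ri,\dots,ri+r-1\}$ of vertices of $H_t$. Let $U$ be the union of the blocks of the satisfying assignments. Define $G_S$ on the vertex set of $H_t$ by
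\[
 (x,y)\in E(G_S)\iff
 \begin{cases}
   (x,y)\in E(H_t) & \text{if } x,y\notin U,\\[2pt]
   \lfloor x/r\rfloor=\lfloor y/r\rfloor\ \text{ and }\ (x\bmod r,\ y\bmod r)\in E(\Omega) & \text{otherwise.}
 \end{cases}
\]
Thus $G_S$ is the disjoint union of the induced subgraph $H_t-U$, which is nonempty since $|H_t|>t$, and one copy of $\Omega$ for each satisfying assignment. In particular $G_S\in\K$. If $S$ is unsatisfiable, then $G_S=H_t$ is a countermodel. Otherwise $G_S$ has the form $\Omega\oplus G$ with $G\in\K$, and is a model.

Since $(H_t)$ is explicit, $N=|H_t|$ is computable in time polynomial in $n$. Deciding membership in $U$ takes a division and at most one evaluation of $S$, so the displayed condition is decidable in polynomial time from $S,x,y$. Turning this algorithm into a circuit and fixing the input $S$ gives, in polynomial time, a succinct representation $(N,C)$ of $G_S$.
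\end{proof}

As $N>2^n$, the circuit $C$ also meets the convention of~\cite{source} that circuits have size at most polynomial in $N$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:pump} to $\phi$ and to $\neg\phi$, and then Proposition~\ref{prop:reduction} to the class of graphs of cliquewidth at most $k$.
\end{proof}

\section{Discussion}\label{sec:discussion}

Proposition~\ref{prop:reduction} covers some sentences that are not cw-nontrivial. For the property of being a square grid, take for $\K$ the class of all graphs, for models the grids of side $t+1$, and for countermodels the graphs with $t+1$ vertices and no arcs. This example is treated separately in~\cite[Section~7]{source}, where its resemblance to the main reduction is pointed out. Here the two are instances of one statement.

Two known refinements follow with little extra work. First, the reduction in Theorem~\ref{thm:main} runs in logarithmic space: the circuit comes from the generic simulation, and $N=|G|+(r2^n-1)b$ with $|G|$, $r$ and $b$ constant. Logspace reductions were obtained in~\cite{GP25} through a detailed design of the circuits.

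Second, fix $d\ge2$, and suppose that the hypothesis of Theorem~\ref{thm:main} holds among graphs whose size is a power of $d$. Then so does its conclusion, which is~\cite[Theorem~1.d]{GP24}. Indeed, in Section~\ref{sec:pump} choose $|G|=d^a$ with $a\ge2^T>b$. Two of $d^0,\dots,d^b$ are congruent modulo $b$, so $d^{a+c}\equiv d^a\pmod b$ for some $c\ge1$. Hence each of $d^a,d^{a+c},d^{a+2c},\dots$ is the size of some $H_t$. In Section~\ref{sec:reduction}, use the least such $t$ with $t\ge r2^n$. It has $O(n)$ bits, it is computable in polynomial time, and overwriting preserves the number of vertices.

Finally, finiteness and compositionality of types cannot suffice for Theorem~\ref{thm:main} without something like Lemma~\ref{lem:count}. Both properties persist when MSO is extended with modular counting. In that logic, however, the sentence ``the number of vertices is even'' is cw-nontrivial, and it is decided by reading the last bit of $N$. So, unless $\mathsf P=\NP$, the extension to modular counting suggested in~\cite[Section~9]{source} requires a stronger hypothesis.

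\begin{thebibliography}{GGPT21}

\bibitem[AB09]{AB09}
S.~Arora and B.~Barak.
\newblock \emph{Computational Complexity: A Modern Approach}.
\newblock Cambridge University Press, 2009.

\bibitem[CMR00]{CMR00}
B.~Courcelle, J.~A. Makowsky, and U.~Rotics.
\newblock Linear time solvable optimization problems on graphs of bounded clique-width.
\newblock \emph{Theory of Computing Systems}, 33:125--150, 2000.

\bibitem[Com89]{Com89}
K.~J. Compton.
\newblock A logical approach to asymptotic combinatorics II: Monadic second-order properties.
\newblock \emph{Journal of Combinatorial Theory, Series A}, 50:110--131, 1989.

\bibitem[FM04]{FM04}
E.~Fischer and J.~A. Makowsky.
\newblock On spectra of sentences of monadic second order logic with counting.
\newblock \emph{Journal of Symbolic Logic}, 69(3):617--640, 2004.

\bibitem[FV59]{FV59}
S.~Feferman and R.~L. Vaught.
\newblock The first order properties of products of algebraic systems.
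\newblock \emph{Fundamenta Mathematicae}, 47:57--103, 1959.

\bibitem[GGG$^+$26]{source}
G.~Gamard, A.~Goubault-Larrecq, P.~Guillon, P.~Ohlmann, K.~Perrot, and G.~Theyssier.
\newblock Hardness of monadic second-order formulae over succinct graphs.
\newblock \emph{Logical Methods in Computer Science}, 22(1), article~3, 2026. arXiv:2302.04522.

\bibitem[GGP26]{GGP26}
C.~Geniet, A.~Goubault-Larrecq, and K.~Perrot.
\newblock Complexity lower bounds for succinct binary structures of bounded clique-width with restrictions.
\newblock arXiv:2602.18240, 2026.

\bibitem[GGPT21]{GGPT21}
G.~Gamard, P.~Guillon, K.~Perrot, and G.~Theyssier.
\newblock Rice-like theorems for automata networks.
\newblock In \emph{Proceedings of STACS 2021}, volume 187 of \emph{LIPIcs}, 2021.

\bibitem[GP24]{GP24}
A.~Goubault-Larrecq and K.~Perrot.
\newblock Rice-like complexity lower bounds for Boolean and uniform automata networks.
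\newblock arXiv:2409.08762, 2024. We refer to the revised version, stated for cliquewidth.

\bibitem[GP25]{GP25}
A.~Goubault-Larrecq and K.~Perrot.
\newblock Circuit metaconstruction in logspace for Rice-like complexity lower bounds in ANs and SGRs.
\newblock arXiv:2504.11348, 2025.

\bibitem[GW83]{GW83}
H.~Galperin and A.~Wigderson.
\newblock Succinct representations of graphs.
\newblock \emph{Information and Control}, 56(3):183--198, 1983.

\bibitem[HMNT18]{HMNT18}
P.~Heinig, T.~M\"uller, M.~Noy, and A.~Taraz.
\newblock Logical limit laws for minor-closed classes of graphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 130:158--206, 2018. arXiv:1401.7021.

\bibitem[She75]{She75}
S.~Shelah.
\newblock The monadic theory of order.
\newblock \emph{Annals of Mathematics}, 102(3):379--419, 1975.

\end{thebibliography}

\end{document}
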